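\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
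\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[The homotopy category of compact quantum spaces]{The homotopy category of compact quantum spaces and quantum CW-approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D'Andrea, Hajac, Maszczyk and Zieli\'nski developed a homotopy theory of compact quantum spaces by inverting the unital *-homomorphisms that induce isomorphisms in K-theory. We determine this homotopy theory: it is opposite to that of $KU$-modules under~$KU$. The result holds for all unital C*-algebras, and has an equivariant form for every compact group. It follows that two unital C*-algebras are joined by a chain of K-equivalences exactly when their triples $(K_0,[1],K_1)$ are isomorphic, and that two K-equivalences suffice. We then characterize the K-theory types of finite quantum CW-complexes and find the least number of cells in each type. Finally, we prove that the classical, the Vaksman--Soibelman and all twisted Heegaard spheres of a given odd dimension have the same torus-equivariant K-theory type, and compute the $K^0$-rings of all twisted weighted multipushout projective spaces.
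\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
Our main result, Theorem~\ref{main}, identifies the homotopy theory of the cw-Waldhausen category of compact quantum spaces constructed by D'Andrea, Hajac, Maszczyk and Zieli\'nski \cite[Theorem~2.7]{DHMZ}. It needs no separability, nuclearity or UCT assumption, and it allows the action of an arbitrary compact group. From it we derive a formula for the morphisms of the homotopy category (Theorem~\ref{uct}), a classification of its objects (Corollary~\ref{class}), and a sharp CW-approximation theorem (Theorem~\ref{cw}). We also extend the comparison of quantum projective spaces and the ring structure of \cite[Theorem~5.7 and Corollary~5.11]{DHMZ} to torus actions, twists and weights (Theorems~\ref{spheres} and~\ref{weighted}).

\subsection{Motivation and strategy}
A unital *-homomorphism is a \emph{K-equivalence} if it induces an isomorphism in K-theory. Two unital C*-algebras have the same \emph{K-theory type} if they become isomorphic once all K-equivalences are inverted. In \cite{DHMZ}, certain quantum spaces are shown to share their K-theory type by means of explicit maps. This leaves three general questions. When do two compact quantum spaces have the same type? What are the morphisms between them? Which types contain a finite quantum CW-complex? Concerning the last one, the introduction of \cite{DHMZ} points out that no noncommutative version of CW-approximation or cellular approximation is known.

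Without units the homotopy theory is stable, and the first two questions become homological algebra. The difficulty is to restore the unit, since stabilization, suspension and mapping cones all destroy it. We do this in two steps. The Unit Lemma (Lemma~\ref{unit}) turns an arbitrary $K_0$-class into the class of the unit, compatibly with a given morphism. Lemma~\ref{inner} shows that the remaining ambiguity, which is governed by $K_1$, is realized by inner automorphisms.

\subsection{Background and state of the art}
For non-unital morphisms, the relevant theory is due to Meyer and Nest \cite{MN}, Uuye \cite{Uuy}, Land and Nikolaus \cite{LN}, and Bunke \cite{Bun}. Recently Bunke and D\"unzinger \cite{BD} described KK- and E-theory as localizations of the category of all C*-algebras. Our Proposition~\ref{stable} is a variant of these results, proved by similar arguments, and we do not count it as new.

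The closest results on unital morphisms concern Kirchberg algebras. Building on the Kirchberg--Phillips theorem \cite{Phi00}, Dadarlat \cite{Dad} described homotopy classes of unital maps through the KK-theory of the mapping cone of the unit; see also \cite{Sog}, and \cite{Kam} for compact group actions. Theorem~\ref{uct} has the same shape, but applies to arbitrary algebras. For countable K-groups and no group action, Corollary~\ref{class} can also be extracted from the existence theorems of that theory. We use no classification results, although we borrow from there the device of tensoring with $\cO_\infty$ and cutting down by a projection.

Quantum CW-complexes in the sense of \cite{DHMZ} generalize those of Eilers, Loring and Pedersen \cite{ELP}, and further examples were found by Gothe \cite{Got}. Classical and $q$-deformed homogeneous spaces were compared in KK-theory by Neshveyev and Tuset \cite{NT}. The K-groups of twisted Heegaard spheres and of their unweighted projective spaces were computed in \cite{HNPSZ}, and weighted quotients of the Heegaard $3$-sphere were studied in \cite{BF}. The generation of $K^0$ by line bundles and the ring structure in \cite{DHMZ} cover the untwisted and unweighted case.

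\subsection{Notation and conventions}
We let $G$ be a compact group with representation ring $R=R(G)$. All C*-algebras carry a continuous $G$-action, and all *-homomorphisms are equivariant. The zero algebra counts as unital. We write $B^+$ for the unitization, $SB:=C_0(0,1)\otimes B$, and $\cK$ for the compact operators. The action on $\cK$, on the Toeplitz algebra and on the Cuntz algebras is trivial, and $V$ always denotes a finite-dimensional unitary representation. A compact quantum space $\mathsf X$ is the formal dual of a unital C*-algebra $C(\mathsf X)$, and $K^*(\mathsf X):=K_*(C(\mathsf X))$.

From now on, a K-equivalence is a *-homomorphism, unital or not, inducing an isomorphism of the $\Z/2$-graded $R$-modules $K^G_*(B)\cong K_*(B\rtimes G)$. We use the following standard facts \cite{Bla,Phi87,Cun}.
\begin{itemize}
\item[(K1)] The functor $K^G_*$ is homotopy invariant, commutes with $c_0$-sums, and has a six-term exact sequence for every equivariant extension.
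\item[(K2)] Every element of $K_0^G(B)$ has the form $[p]-[p_0]$, where $p\in B^+\otimes\End V$ is an invariant projection with scalar part $p_0$. For unital $B$, every element of $K_1^G(B)$ is the class of an invariant unitary in some $B\otimes\End V$.
\item[(K3)] The inclusion of the corner cut out by a full invariant multiplier projection is a K-equivalence.
\item[(K4)] The map $B\to B\otimes\cO_\infty$ is a K-equivalence, and $K^G_*(B\otimes\cO_2)=0$.
\end{itemize}
Localizations are formed in a larger universe; they will turn out to be locally small.

\section{The homotopy theory of unital C*-algebras}
\noindent
Let $\cN$ be the category of all $G$-C*-algebras, and $\cU$ the category of unital ones with unital *-homomorphisms. Both are categories of fibrant objects \cite{Bro}, with surjections as fibrations, K-equivalences as weak equivalences, and path objects $C([0,1],B)$. Indeed, a surjection is a K-equivalence exactly when its kernel has zero K-theory, and pulling back does not change the kernel.

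Let $\bN$ and $\bU$ be the $\infty$-categories obtained by inverting the K-equivalences. Their homotopy categories are the ordinary localizations $\Ho\cN$ and $\Ho\cU$. For trivial $G$, the category $\Ho\cU$ is opposite to the homotopy category of \cite{DHMZ}. We need three general results.
\begin{itemize}
\item[(H1)] Every morphism $A\to B$ in $\Ho\cN$ or $\Ho\cU$ equals $fg^{-1}$, where $g\colon D\to A$ is a K-equivalence and $(g,f)\colon D\to A\times B$ is surjective \cite[Theorem~1 and the Factorization Lemma]{Bro}. Hence a morphism is invertible if and only if it induces an isomorphism on $K^G_*$.
\item[(H2)] Both $\bN$ and $\bU$ have finite limits, pullbacks along surjections remain pullbacks in them, and the forgetful functor $\bU\to\bN$ preserves finite limits \cite[Proposition~7.5.6]{Cis}.
\item[(H3)] A finite-limit-preserving functor between $\infty$-categories with finite limits is an equivalence if it induces an equivalence of homotopy categories \cite[Theorem~7.6.10]{Cis}.
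\end{itemize}
Homotopic maps agree in the homotopy category. Also, if $\phi\colon A\to B$ and $w\in B$ is an invariant partial isometry with $w^*w\phi(a)=\phi(a)$ for all $a$, then $\phi=w\phi(\cdot)w^*$ in $\Ho\cN$. Indeed, a rotation makes the two maps homotopic in $M_2(B)$.

\subsection{The non-unital homotopy category}
Write $[A,B]$ for the morphisms in $\Ho\cN$.

\begin{prop}\label{stable}
The $\infty$-category $\bN$ is stable, $c_0$-sums are its coproducts, and
\begin{equation}\label{corep}
[\C,B]\longrightarrow K_0^G(B),\qquad \xi\longmapsto\xi_*[1],
\end{equation}
is an isomorphism. The mapping spectrum $\map(\C,-)$ is an equivalence from $\bN$ to the $\infty$-category of right modules over the ring spectrum $\bR_G:=\map(\C,\C)$. For trivial $G$, we have $\bR_G\simeq KU$.
\end{prop}

\begin{proof}
The zero algebra is a zero object of $\bN$, and the loop functor is $S$. Consider the reduced Toeplitz extension
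\[
0\longrightarrow\cK\otimes B\longrightarrow\cT_0\otimes B\longrightarrow SB\longrightarrow0.
\]
Its middle term has zero K-theory, so $S^2B\simeq\cK\otimes B\simeq B$ naturally in $B$. Thus $S$ is invertible and $\bN$ is stable. The functor $K^G_*$ on $\Ho\cN$ is additive because it preserves finite products. By (H1) and (K1), it takes fibre sequences to exact sequences.

An invariant projection $p\in B^+\otimes\End V$, where $V$ contains a trivial line, gives a morphism $\C\to B^+\otimes\End V\simeq B^+$ of class $[p]$. So \eqref{corep} is onto for $B^+$, and hence for its retract~$B$. If $\xi_*[1]=0$, then $[1]$ lifts to the K-theory of the fibre $E\to\C$ of $\xi$. By surjectivity, there is a morphism $\C\to E$ whose composite with $E\to\C$ fixes $[1]$. This composite is invertible and is annihilated by $\xi$. Therefore $\xi=0$.

Next, let $A=\bigoplus_{i\in I}A_i$. Given $\xi_i=f_ig_i^{-1}\in[A_i,B]$, with $g_i\colon D_i\to A_i$, the zigzag
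\[
A\xleftarrow{\ \oplus g_i\ }\bigoplus_iD_i\xrightarrow{\ \mathrm{diag}(f_i)\ }B\otimes\cK(\ell^2I)\longleftarrow B
\]
restricts to $\xi_i$ on every $A_i$. So $[A,B]\to\prod_i[A_i,B]$ is onto. If $\xi$ is in its kernel, then each inclusion $A_i\to A$ lifts to the fibre $E\to A$ of $\xi$. By surjectivity, these lifts come from one morphism $A\to E$. Its composite with $E\to A$ is the identity on K-theory, so again $\xi=0$.

Consequently $\C$ is a compact generator of the cocomplete stable $\infty$-category $\bN$. The usual cell construction builds every object from $\C$ by small colimits and shifts, so $\bN$ is locally small. The Schwede--Shipley theorem \cite{SS}, in the form \cite[Corollary~1.4.4.2 and Theorem~7.1.2.1]{Lur}, says that such an $\infty$-category is equivalent, through $\map(\C,-)$, to modules over $\map(\C,\C)$. For trivial $G$, the exact K-theory functor to $KU$-modules of \cite{Bun} descends to $\bN$. By \eqref{corep}, it induces an equivalence $\bR_G\to\End_{KU}(KU)=KU$.
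\end{proof}

\subsection{Restoring the unit}
Let $\sigma_1,\sigma_2,\dots$ be the generating isometries of $\cO_\infty$, and put
\[
e_+:=\sigma_1\sigma_1^*,\qquad e_-:=1-\sigma_1\sigma_1^*-\sigma_2\sigma_2^*,\qquad z:=e_++e_-.
\]
The projections $e_\pm$ are non-zero and orthogonal, with classes $\pm1\in K_0(\cO_\infty)=\Z$. As $[z]=0$, we can fix a unital copy of $\cO_2$ in $z\cO_\infty z$ \cite{Cun}.

Suppose that $\epsilon\in\End V$ is the projection onto a line fixed pointwise by $G$, and that $p_0\neq0$ is an invariant projection orthogonal to $\epsilon$. With these data we associate
\begin{equation}\label{frame}
\cO:=\End V\otimes\cO_\infty,\qquad y:=\epsilon\otimes e_++p_0\otimes z,\qquad B':=B\otimes y\cO y,
\end{equation}
and the maps
\[
\iota_B\colon B\to B\otimes\cO,\quad b\mapsto b\otimes\epsilon\otimes e_+,\qquad\qquad j\colon B\to B',\quad b\mapsto b\otimes y.
\]
Since $\cO$ is simple, (K3) and (K4) show that $\iota_B$ and the inclusion $i\colon B'\to B\otimes\cO$ are K-equivalences.

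\begin{lemma}\label{corner}
We have $ij=\iota_B$ in $\Ho\cN$. In particular, for unital $B$, the map $j$ is a unital K-equivalence.
\end{lemma}

\begin{proof}
Define $\psi\colon B\oplus(B\otimes\cO_2)\to B\otimes\cO$ by $\psi(b,b'\otimes x):=\iota_B(b)+b'\otimes p_0\otimes x$. The maps $b\mapsto(b,0)$ and $b\mapsto(b,b\otimes z)$ are sections of the first projection, which is a K-equivalence by (K4). Hence they agree in $\Ho\cN$. Their composites with $\psi$ are $\iota_B$ and $ij$.
\end{proof}

The next lemma is the main construction of the paper.

\begin{lemma}[Unit Lemma]\label{unit}
Let $\phi\colon J\to B$ be a *-homomorphism with $B$ unital, and let $m\in K_0^G(J)$ satisfy $\phi_*m=[1_B]$. Then there exist a morphism $f\colon A\to B$ in $\cU$ and an isomorphism $\kappa\colon J\to A$ in $\Ho\cN$ such that $f\kappa=\phi$ and $\kappa_*m=[1_A]$.
\end{lemma}

\begin{proof}
Let $\phi^+\colon J^+\to B$ be the unital extension of $\phi$. We use the same symbol for its amplifications. Write $m=[p]-[p_0]$ as in (K2), so that $[\phi^+(p)]=[1_B]+[1_B\otimes p_0]$. We may enlarge $V$ and add a common orthogonal scalar projection to $p$ and $p_0$. Doing so, we arrange that $p_0\ne0$, that there is an $\epsilon$ as above, and that some invariant $w\in B\otimes\End V$ satisfies
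\[
w^*w=\phi^+(p),\qquad ww^*=1_B\otimes(\epsilon+p_0).
\]
In the notation \eqref{frame}, put
\[
q:=p\otimes e_++1\otimes p_0\otimes e_-\in J^+\otimes\cO,\qquad
W:=w\otimes e_++1_B\otimes p_0\otimes e_-\in B\otimes\cO.
\]
Then $q$ is an invariant projection of class $(\iota_{J^+})_*m$ with scalar part $p_0\otimes z$. It is full because it dominates $1\otimes p_0\otimes e_-$. Moreover, $W^*W=\phi^+(q)$ and $WW^*=1_B\otimes y$.

Let $A_1$ consist of the elements of $q(J^+\otimes\cO)q$ whose scalar part lies in $p_0\otimes\cO_2$. It is a $G$-C*-algebra with unit $q$, and it fits into an extension
\[
0\longrightarrow J_1\longrightarrow A_1\longrightarrow\cO_2\longrightarrow0,\qquad J_1:=q(J\otimes\cO)q.
\]
By (K3) and (K4), all the arrows in
\[
J\xrightarrow{\ \iota_J\ }J\otimes\cO\longleftarrow J_1\longrightarrow A_1
\]
are K-equivalences. Let $\kappa_1\colon J\to A_1$ be the resulting isomorphism in $\Ho\cN$. The inclusion $A_1\to J^+\otimes\cO$ is injective on $K^G_0$, because $J\otimes\cO\to J^+\otimes\cO$ is. It sends both $(\kappa_1)_*m$ and $[1_{A_1}]$ to $[q]$. Hence $(\kappa_1)_*m=[1_{A_1}]$.

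The formula $f_1(a):=W\phi^+(a)W^*$ defines a unital *-homomorphism $f_1\colon A_1\to B'$. On $J_1$, the map $if_1$ is conjugate to $\phi\otimes\id$ by $W$. Therefore, in $\Ho\cN$,
\[
if_1\kappa_1=(\phi\otimes\id)\iota_J=\iota_B\phi=ij\phi,
\]
so $f_1\kappa_1=j\phi$. Finally, consider the unital algebra
\[
A:=\{(a,h,b)\in A_1\times C([0,1],B')\times B\mid h(0)=f_1(a),\ h(1)=j(b)\}
\]
with its projections $g\colon A\to A_1$ and $f\colon A\to B$. The map $g$ is onto and its kernel is the mapping cone of $j$, so $g$ is a K-equivalence. As $jf$ is homotopic to $f_1g$, the isomorphism $\kappa:=g^{-1}\kappa_1$ has the required properties.
\end{proof}

Let $\bM:=\bN_{\C/}$ be the $\infty$-category of objects of $\bN$ under $\C$. Sending a unital algebra to its unit map gives a functor
\[
\Phi\colon\bU\longrightarrow\bM.
\]
For unital $A$ and $B$, there is a fibre sequence
\begin{equation}\label{fibre}
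\Map_{\bM}(\Phi A,\Phi B)\longrightarrow\Map_{\bN}(A,B)\longrightarrow\Map_{\bN}(\C,B)
\end{equation}
over the unit map of $B$. The fundamental group of the base is $[\C,SB]\cong K_1^G(B)$. It acts on $\pi_0\Map_{\bM}(\Phi A,\Phi B)$, naturally in $\Phi A$ and $\Phi B$. Two elements lie in the same orbit exactly when they have the same image in $[A,B]$.

\begin{lemma}\label{inner}
For every unital $B$ and every $\gamma\in K_1^G(B)$, there is an automorphism $\alpha_\gamma$ of $B$ in $\Ho\cU$ such that $\Phi(\alpha_\gamma)=\gamma\cdot\id_{\Phi B}$.
\end{lemma}

\begin{proof}
By (K2), we can choose $V,\epsilon,p_0$ as in \eqref{frame} so that $\gamma$ is the class of an invariant unitary $v_0\in B\otimes p_0(\End V)p_0$. By Lemma~\ref{corner}, the class $j_*\gamma$ is represented by the invariant unitary
\[
v:=v_0\otimes e_++1_B\otimes(y-p_0\otimes e_+)\in B'.
\]
Since $j$ is invertible in $\Ho\cU$, we may replace $B$ by $B'$. Thus we assume that $\gamma=[v]$ for an invariant unitary $v\in B$.

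Let $c\colon B\to M_2(B)$ be the upper-left corner embedding, and let $(u_s)_{s\in[0,1]}$ be a path of invariant unitaries from $1$ to $\mathrm{diag}(v,v^*)$. Then $h_s:=\Ad u_s\circ c$ is a homotopy from $c$ to $c\circ\Ad v$. Being a map into a path object, it determines a path in $\Map_{\bN}(B,M_2(B))$. The image of this path in $\Map_{\bN}(\C,M_2(B))$ is the loop given by the projections $h_s(1)=u_sc(1)u_s^*$.

By (H2), $C(S^1,M_2(B))$ is the free loop object of $M_2(B)$ in $\bN$. So the class of our loop in $K^G_0(SM_2(B))$ is
\[
[s\mapsto u_sc(1)u_s^*]-[c(1)].
\]
This is the standard formula for the image of $[v]$ under the suspension isomorphism \cite[Theorem~8.2.2]{Bla}. Regard $M_2(B)$ as an object of $\bM$ through the projection $c(1)$, so that $c$ is an equivalence in $\bM$. By the definition of the action in \eqref{fibre}, we get $\Phi(\Ad v)=\gamma^{\pm1}\cdot\id$, with a sign depending only on conventions. One of $\Ad v$ and $\Ad v^*$ is the required automorphism.
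\end{proof}

\subsection{The main theorem and the classification of K-theory types}
We can now identify $\bU$.

\begin{thm}\label{main}
For every compact group $G$, the functor $\Phi$ is an equivalence of $\infty$-categories. Consequently,
\[
\bU\simeq\Mod(\bR_G)_{\bR_G/}.
\]
In particular, the homotopy category of compact quantum spaces is opposite to the homotopy category of $\Mod(KU)_{KU/}$.
\end{thm}

\begin{proof}
Limits in $\bM$ are computed in $\bN$, so $\Phi$ preserves finite limits by (H2). It reflects isomorphisms by (H1). By (H3) and Proposition~\ref{stable}, it suffices to show that $\Phi$ induces an equivalence of homotopy categories.

An object of $\bM$ is determined up to equivalence by an algebra $J$ and a class $m\in K_0^G(J)$. So the Unit Lemma with $B=0$ shows that $\Phi$ is essentially surjective.

To prove fullness, let $\xi\colon\Phi A\to\Phi B$ have the underlying morphism $\bar\xi\in[A,B]$. Write $\bar\xi=\phi g^{-1}$, where $g\colon J\to A$ is a K-equivalence in $\cN$, and put $m:=g_*^{-1}[1_A]$. Then $(g,\phi)\colon J\to A\times B$ sends $m$ to the class of the unit. The Unit Lemma gives a unital map $(g',f)\colon D\to A\times B$ and an isomorphism $\kappa$ with $g'\kappa=g$ and $f\kappa=\phi$. Thus $g'$ is a K-equivalence, and the morphism $\eta:=fg'^{-1}$ of $\Ho\cU$ has the underlying morphism $\bar\xi$. By \eqref{fibre} and Lemma~\ref{inner}, for some $\gamma\in K_1^G(B)$,
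\[
\xi=\gamma\cdot\Phi(\eta)=(\gamma\cdot\id)\circ\Phi(\eta)=\Phi(\alpha_\gamma\eta).
\]

To prove faithfulness, suppose that $\eta,\eta'\colon A\to B$ satisfy $\Phi(\eta)=\Phi(\eta')$. Let $e\colon E\to A$ be their equalizer in $\bU$. As $\Phi$ preserves equalizers, $\Phi(e)$ has a section. By fullness, this section is $\Phi(\sigma)$ for some $\sigma\colon A\to E$. Then $e\sigma$ is invertible, and $\eta e\sigma=\eta'e\sigma$ gives $\eta=\eta'$.
\end{proof}

To compute the morphism sets, let $M$ be a $\Z/2$-graded $R$-module of projective dimension at most one, and let $m\in M_0$. Choose a graded free resolution
\begin{equation}\label{res}
0\longrightarrow F'\longrightarrow R\oplus F\longrightarrow M\longrightarrow0,\qquad (1,0)\longmapsto m.
\end{equation}
(The kernel $F'$ is always projective, and becomes free after adding a large free module to $F$ and $F'$.) For a graded module $N$, put
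\[
\Ext_\bullet(M,m;N):=\coker\big(\Hom^{\mathrm{odd}}_R(F,N)\longrightarrow\Hom^{\mathrm{odd}}_R(F',N)\big).
\]
This group classifies extensions of $M$ by the shift of $N$ together with a lift of $m$. It fits into an exact sequence
\[
N_1\longrightarrow\Ext_\bullet(M,m;N)\longrightarrow\Ext^1_R(M_0,N_1)\oplus\Ext^1_R(M_1,N_0)\longrightarrow0.
\]

\begin{thm}\label{uct}
Let $A$ and $B$ be unital, and assume that $K^G_*(A)$ has projective dimension at most one over $R$, which is automatic for trivial $G$. Then every even $R$-linear map $K^G_*(A)\to K^G_*(B)$ preserving the class of the unit is induced by a morphism $A\to B$ in $\Ho\cU$. The morphisms inducing a given map form a torsor under $\Ext_\bullet(K^G_*(A),[1_A];K^G_*(B))$.
\end{thm}

\begin{proof}
Put $M:=K^G_*(A)$, $m:=[1_A]$ and $N:=K^G_*(B)$, and choose \eqref{res}. By Proposition~\ref{stable}, a free graded module is the K-theory of a sum of copies of $\C$ and $S\C$, and morphisms out of such a sum are the same as $R$-linear maps on K-theory. So $R\oplus F\to M$ is induced by a morphism $\C\oplus\mathbf F\to A$ whose first component is the unit map. Its fibre has the free K-theory $F'$, and is therefore another such sum $\mathbf F'$.

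We obtain a cofibre sequence $\mathbf F'\to\C\oplus\mathbf F\to A$ in $\bN$. Write $(r,d)$ for its first arrow and $u\colon\C\to B$ for the unit map. By \eqref{fibre}, the space $\Map_{\bM}(\Phi A,\Phi B)$ is the fibre of the infinite loop map
\[
d^*\colon\Map_{\bN}(\mathbf F,B)\longrightarrow\Map_{\bN}(\mathbf F',B)
\]
over the point $-ur$. Its set of components maps onto the set of even maps $\beta\colon F\to N$ with $\beta d_*=-u_*r_*$. These $\beta$ correspond to the maps $M\to N$ sending $m$ to $[1_B]$. By the exact homotopy sequence, the preimage of each $\beta$ is a torsor under $\coker\pi_1(d^*)=\Ext_\bullet(M,m;N)$. Now apply Theorem~\ref{main}.
\end{proof}

\begin{cor}\label{class}
Unital C*-algebras $A$ and $B$ have the same K-theory type if and only if
\[
(K_0(A),[1_A],K_1(A))\cong(K_0(B),[1_B],K_1(B)).
\]
Every such isomorphism is induced by a pair of surjective unital K-equivalences $A\leftarrow D\to B$. Every triple consisting of two abelian groups and an element of the first one occurs. The same statements hold $G$-equivariantly for $R$-modules of projective dimension at most one.
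\end{cor}

\begin{proof}
The first two statements follow from Theorem~\ref{uct} and (H1). For the third, realize the first arrow of \eqref{res} in $\bN$, take its cofibre, and apply the Unit Lemma with $B=0$.
\end{proof}

For larger projective dimension Theorem~\ref{main} still applies, but the $R$-module need not be a complete invariant; compare the obstruction classes for circle actions in \cite{BM}.

\begin{example}
By Corollary~\ref{class}, $\C P^n$ has the K-theory type of a space with $n+1$ points. For $n\geq1$ there is no K-equivalence between these spaces in either direction, as observed in \cite{DHMZ}. So two arrows are needed in Corollary~\ref{class}, and the cup product is not an invariant of the non-equivariant K-theory type. On the other hand, no chain of unital K-equivalences joins $\C$ to $M_k(\C)$ for $k\ge2$.
\end{example}

\begin{example}
Let $G$ be trivial and $A=\cO_{k+1}$. In \eqref{res} we can take $F=0$ and $F'=k\Z$. Hence there is a morphism $\cO_{k+1}\to B$ in $\Ho\cU$ if and only if $k[1_B]=0$, and then such morphisms form a torsor under $K_1(B)$.
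\end{example}

\section{Approximation by finite quantum CW-complexes}
\noindent
In this section $G$ is trivial. We recall what we need of \cite[Definitions~2.16 and~2.17]{DHMZ}. A \emph{finite weak quantum CW-complex} $\mathsf Y$ comes with unital algebras $A_0,\dots,A_n=C(\mathsf Y)$, where $A_0$ is finite dimensional, and with unital K-equivalences
\begin{equation}\label{attach}
\widetilde A_k:=A_{k-1}\times_{\bigoplus_iC(\mathsf S_i)}\bigoplus_{i=1}^{m_k}C(\mathsf B_i)\longrightarrow A_k,\qquad 1\le k\le n.
\end{equation}
The pullback is taken along a unital attaching map and along surjections $C(\mathsf B_i)\to C(\mathsf S_i)$, called \emph{K-boundary maps}. The latter behave in K-theory like $C(B^d)\to C(S^{d-1})$ for some $d=d_k$. Thus each of their kernels has $K_d\cong\Z$ and $K_{d+1}=0$. The complex is \emph{strict} if $A_k=\widetilde A_k$ for all $k$. By its \emph{number of cells} we mean $\sum_km_k$ plus the number of simple summands of $A_0$.

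For a finitely generated abelian group $H$, let $\tau(H)$ be the least number of generators of its torsion subgroup. If $K_*(A)$ is finitely generated, put
\[
c(A):=\rk K_0(A)+\rk K_1(A)+2\tau(K_0(A))+2\tau(K_1(A)).
\]

\begin{lemma}\label{onecell}
Let $I\subseteq D$ be an ideal with $K_d(I)\cong\Z$ and $K_{d+1}(I)=0$. If $K_*(D/I)$ is finitely generated, then so is $K_*(D)$, and $c(D)\le c(D/I)+1$.
\end{lemma}

\begin{proof}
Finite generation follows from the exact sequence
\[
0\to K_{d+1}(D)\to K_{d+1}(D/I)\xrightarrow{\ \partial\ }\Z\to K_d(D)\to K_d(D/I)\to0.
\]
If $\partial=0$, then passing from $D/I$ to $D$ leaves $K_{d+1}$ unchanged and raises the rank of $K_d$ by one. The torsion of $K_d(D)$ embeds in that of $K_d(D/I)$, so $\tau$ does not grow. If $\partial\neq0$, then $K_{d+1}(D/I)\cong K_{d+1}(D)\oplus\Z$, and $K_d(D)$ is an extension of $K_d(D/I)$ by a finite cyclic group. So the total rank drops by one, and the total $\tau$ grows by at most one.
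\end{proof}

\begin{thm}\label{cw}
For a compact quantum space $\mathsf X$ with $K^*(\mathsf X)\neq0$, the following are equivalent:
\begin{enumerate}
\item $\mathsf X$ has the K-theory type of a finite weak quantum CW-complex;
\item $\mathsf X$ has the K-theory type of a finite strict quantum CW-complex;
\item $K^*(\mathsf X)$ is finitely generated and $[1]\in K^0(\mathsf X)$ has infinite order.
\end{enumerate}
Under these conditions, the least number of cells in (1), and also in (2), is $c(C(\mathsf X))$. It is attained by the algebra of endomorphisms of a vector bundle over a finite CW-complex of dimension at most three.
\end{thm}

\begin{proof}
Clearly (2) implies (1). Assume (1), and let $\mathsf Y$ be such a complex. The kernel of $\widetilde A_k\to A_{k-1}$ is the direct sum of the kernels of $m_k$ K-boundary maps. Applying Lemma~\ref{onecell} to one summand at a time, we see that $K^*(\mathsf Y)$ is finitely generated and that $\mathsf Y$ has at least $c(C(\mathsf Y))=c(C(\mathsf X))$ cells.

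The zero algebra maps unitally only to itself. So $A_0=0$ would force all $m_k$ and all $A_k$ to vanish, contrary to $K^*(\mathsf X)\ne0$. Hence $[1]\in K_0(A_0)$ has infinite order. The maps \eqref{attach} yield a homomorphism $K^0(\mathsf Y)\to K_0(A_0)$ preserving the class of the unit, which proves (3).

Now assume (3). Then $K^0(\mathsf X)\cong\Z\oplus H$ with $[1]=(r,x)$ and $r\ge1$. Write $H$ and $K^1(\mathsf X)$ as direct sums of cyclic groups, using the least number of finite summands. Let $Y$ be the wedge of the following spaces:
\begin{itemize}
\item $S^2$ for each summand $\Z$ of $H$, and $S^1\cup_ke^2$ for each summand $\Z/k$ of $H$;
\item $S^1$ for each summand $\Z$ of $K^1(\mathsf X)$, and $S^2\cup_ke^3$ for each summand $\Z/k$ of $K^1(\mathsf X)$.
\end{itemize}
Here $\cup_k$ denotes attaching along a map of degree $k$. Then $\widetilde K^0(Y)\cong H$, $K^1(Y)\cong K^1(\mathsf X)$, and $Y$ has $c(C(\mathsf X))$ cells. On each wedge summand, every reduced $K^0$-class has the form $[L]-1$ for a line bundle $L$. Gluing at the base point, we get a line bundle $L$ over $Y$ with $[L]-1=x$.

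Let $E:=L\oplus\C^{r-1}$, and let $A$ be the algebra of continuous sections of $\End E$. Morita equivalence identifies $K_*(A)$ with $K^*(Y)$, and $[1_A]$ with $[E]=(r,x)$. By Corollary~\ref{class}, $A$ has the K-theory type of $C(\mathsf X)$. Finally, trivialize $E$ along the characteristic maps of $Y$. This presents $A$ as an iterated pullback that starts from $M_r(\C)$ and uses one map $C(B^d,M_r(\C))\to C(S^{d-1},M_r(\C))$ for each cell of positive dimension. These are K-boundary maps \cite[Example~2.19]{DHMZ}. So $A$ defines a strict complex with $c(C(\mathsf X))$ cells.
\end{proof}

If $K^*(\mathsf X)=0$, then $\mathsf X$ has the type of the empty space. Taking $r=1$ above, we also see that $\mathsf X$ has the type of a non-empty classical finite CW-complex exactly when $K^*(\mathsf X)$ is finitely generated and $[1]$ generates an infinite cyclic direct summand.

\begin{rmk}
The approximation cannot always be given by one weak equivalence from a strict complex to $\mathsf X$. Indeed, $\cO_\infty$ satisfies (3) and has no finite-dimensional representation, whereas the algebra of a non-empty strict complex has one. We do not know whether one weak equivalence in the opposite direction always suffices.

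Cellular approximation fails in the homotopy category. For $n\geq1$, write $K^0(\C P^n)=\Z[x]/(x^{n+1})$, and consider the additive automorphism that sends $x$ to $1+x$ and fixes the other powers of $x$, including $1$. By Theorem~\ref{uct}, it comes from a self-equivalence of $\C P^n$. It does not preserve the kernel of the restriction to the $0$-skeleton, so this self-equivalence is not cellular.
\end{rmk}

Next, we compare whole filtrations.

\begin{cor}
Any two weak filtrations by skeleta that start from a point and attach one even cell in each of $n$ steps are isomorphic as diagrams in the homotopy category.
\end{cor}

\begin{proof}
By \cite[Corollary~2.22]{DHMZ} and its proof, all skeleta have $K^1=0$, and their $K^0$-groups form a tower of surjections $\Z^{n+1}\to\dots\to\Z=\Z[1]$. Choose bases inductively: lift the previous basis, with $[1]$ lifted to $[1]$, and add a generator of the kernel. This gives a unit-preserving isomorphism between the two towers. As $[1]$ belongs to each basis, we can take $F'=0$ in \eqref{res}. By Theorem~\ref{uct}, morphisms between the skeleta then correspond bijectively to unit-preserving maps on K-theory.
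\end{proof}

This applies at once to the classical, Vaksman--Soibelman and multipushout projective spaces, and to the quantum teardrops of \cite[Section~3.4]{DHMZ}.

\section{Equivariant K-theory types of quantum spheres and projective spaces}
\noindent
The cup product is lost in the non-equivariant homotopy category, but the $R(G)$-module structure survives in the equivariant one. In this section, we use it to explain and extend the ring structure found in \cite{DHMZ}.

Fix $n\geq1$ and $T:=U(1)^{n+1}$. For a closed subgroup $G\subseteq T$, let $t_0,\dots,t_n\in R(G)$ be the coordinate characters, and put $\Delta:=\prod_{i=0}^n(1-t_i)$. We consider three kinds of $T$-algebras.
\begin{itemize}
\item The algebra $C(S^{2n+1})$, with the coordinatewise action.
\item The Vaksman--Soibelman algebra $C(\mathsf S_q^{2n+1})$. By \cite{HS}, it is universal for mutually orthogonal projections $P_0,\dots,P_n$ and partial isometries $S_{ij}$, $i\le j$, with $S_{ij}^*S_{ij}=P_j$ and $\sum_{j\ge i}S_{ij}S_{ij}^*=P_i$. We let $\lambda\in T$ multiply $S_{ij}$ by $\lambda_i$.
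\item The twisted Heegaard algebra $C(\mathsf S^{2n+1}_{H,\theta})$, for a real antisymmetric matrix $\theta$. By \cite[Theorem~3.3]{HNPSZ}, it is universal for isometries $s_0,\dots,s_n$ with
\begin{equation}\label{twist}
s_js_k=e^{2\pi i\theta_{jk}}s_ks_j,\qquad s_j^*s_k=e^{-2\pi i\theta_{jk}}s_ks_j^*\qquad(j\ne k),
\end{equation}
and $\prod_j(1-s_js_j^*)=0$. We let $\lambda\in T$ multiply $s_i$ by $\lambda_i$.
\end{itemize}

\subsection{The torus-equivariant comparison of spheres}
We begin with a standard observation.

\begin{lemma}\label{restrict}
A $T$-equivariant K-equivalence is a $G$-equivariant K-equivalence for every closed subgroup $G\subseteq T$.
\end{lemma}

\begin{proof}
Passing to the mapping cone, we have to show that $K^T_*(J)=0$ implies $K^G_*(J)=0$. Let $T$ rotate the disc through a character. Homotopy invariance and equivariant Bott periodicity show that $K^T_*$ vanishes on the tensor products of $J$ with the algebras of the closed disc and the open disc. Hence it vanishes for the boundary circle as well. As $T/G$ is a product of such circles, iteration gives $K^G_*(J)\cong K^T_*(J\otimes C(T/G))=0$.
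\end{proof}

\begin{prop}\label{euler}
For each of the three algebras $A$ above and every closed subgroup $G\subseteq T$, there is an exact sequence
\[
0\longrightarrow K_1^G(A)\longrightarrow R(G)\xrightarrow{\ \Delta\ }R(G)\xrightarrow{\ 1\mapsto[1]\ }K_0^G(A)\longrightarrow0.
\]
\end{prop}

\begin{proof}
For the classical sphere this is the Gysin sequence, which follows from the Thom isomorphism \cite{Seg}. For the other two we use Pimsner's theorem: for a full, countably generated $G$-equivariant correspondence with injective left action over a separable algebra, the inclusion of the coefficients into the Toeplitz--Pimsner algebra is a $KK^G$-equivalence \cite[Theorem~4.4 and Remark~4.10]{Pim}. We also use that $[vv^*]=t_i[v^*v]$ for a partial isometry $v$ of weight $t_i$.

The algebra $C(\mathsf S_q^{2n+1})$ is the quotient of the Toeplitz--Pimsner algebra $\cT_q$ of its graph by the ideal generated by the projections $g_i:=P_i-\sum_{j\ge i}S_{ij}S_{ij}^*$. These span a full corner $\C^{n+1}$ of the ideal. So $K^G_1$ vanishes for both the ideal and $\cT_q$, while their $K_0^G$-modules have the bases $[g_i]$ and $u_i:=\sum_{j\ge i}[P_j]$, respectively. With $u_{n+1}:=0$, the inclusion sends $[g_i]$ to $(1-t_i)u_i-u_{i+1}$. The images of $[g_0],\dots,[g_{n-1}]$, together with $u_0=[1]$, form a basis. Modulo these images, $[g_n]$ is sent to $\Delta u_0$. The six-term sequence now gives the claim.

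Next, let $\cT_\theta^k$ be universal for isometries $s_0,\dots,s_{k-1}$ subject only to \eqref{twist}, with $\cT^0_\theta=\C$. Then $\cT_\theta^{k+1}$ is universal for $\cT^k_\theta$ and an isometry $s_k$ with $as_k=s_k\alpha(a)$, where $\alpha(s_j)=e^{2\pi i\theta_{jk}}s_j$. Thus it is the Toeplitz--Pimsner algebra of the automorphism $\alpha$. By induction, $\C\to\cT_\theta^{n+1}$ is a K-equivalence. Put
\begin{equation}\label{Uj}
U_j:=\prod_{k<j}(1-s_ks_k^*),\qquad 0\leq j\leq n+1.
\end{equation}
Since $s_j$ commutes with $s_ks_k^*$ for $k\neq j$, we have $U_{j+1}=U_j-s_jU_js_j^*$. Hence $[U_{n+1}]=\Delta[1]$, and taking $G=T$ shows that $U_{n+1}\neq0$.

Every word in the generators and their adjoints is a scalar multiple of some $s^\mu(s^\nu)^*$, and $s_j^*U_{n+1}=0$ for all $j$. So $\C U_{n+1}$ is a full corner of the ideal generated by $U_{n+1}$. The quotient by this ideal is $C(\mathsf S^{2n+1}_{H,\theta})$, and the six-term sequence concludes the proof.
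\end{proof}

Call an action of $G\subseteq T$ on a unital algebra $A$ \emph{free} if $1\in\operatorname{span}A_\chi A_\chi^*$ for every spectral subspace $A_\chi$. Freeness passes to the target of a unital equivariant map. For a free action, $A^G$ is a full corner of $A\rtimes G$ \cite[Section~7.1]{Phi87}. Taking invariants of equivariant modules then gives a natural isomorphism $K^G_*(A)\cong K_*(A^G)$.

For $\theta=0$, the map in the next theorem is that of \cite[Lemma~5.1]{DHMZ}.

\begin{thm}\label{spheres}
Let $\theta$ be arbitrary.
\begin{enumerate}
\item With $U_j$ as in \eqref{Uj}, the formulas $P_j\mapsto s_js_j^*U_j$ and $S_{ij}\mapsto s_is_js_j^*U_j$ define a unital *-homomorphism
\[
\omega_\theta\colon C(\mathsf S_q^{2n+1})\longrightarrow C(\mathsf S^{2n+1}_{H,\theta})
\]
that is a $G$-equivariant K-equivalence for every closed subgroup $G\subseteq T$. If $G$ acts freely on $C(\mathsf S_q^{2n+1})$, then $\omega_\theta$ restricts to a K-equivalence of the fixed-point algebras.
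\item Let $A$ be any of the three sphere algebras, and $B$ any unital $T$-algebra. In the $T$-equivariant homotopy category, a morphism $A\to B$ exists if and only if $\Delta[1_B]=0$, and then such morphisms form a torsor under $K_1^T(B)$. In particular, between any two of the spheres there is exactly one morphism, and it is an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
The projections $Q_j:=s_js_j^*U_j=U_j-U_{j+1}$ are mutually orthogonal. Since $U_{n+1}=0$ in the sphere, $\sum_{j\geq i}Q_j=U_i$, and in particular $\sum_jQ_j=1$. Moreover,
\[
(s_iQ_j)^*(s_iQ_j)=Q_j,\qquad\sum_{j\ge i}s_iQ_js_i^*=s_iU_is_i^*=Q_i.
\]
So $\omega_\theta$ is well defined, unital and $T$-equivariant.

As $R(T)$ is a domain, Proposition~\ref{euler} shows that each sphere has $K_1^T=0$ and $K_0^T=R(T)/(\Delta)$, generated by the class of the unit. Hence every unit-preserving $R(T)$-linear map between these modules is an isomorphism. Lemma~\ref{restrict} and the discussion of free actions complete the proof of (1). For (2), apply Theorem~\ref{uct} with $F=0$ and $F'=\Delta R(T)$.
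\end{proof}

Taking $\theta=0$ and the diagonal circle for $G$, we recover \cite[Theorem~5.7]{DHMZ}.

\subsection{The ring structure for twisted weighted projective spaces}
Let $l=(l_0,\dots,l_n)$ be positive integers with greatest common divisor $1$, and put $|l|:=\sum_il_i$. Embed $U(1)$ in $T$ by $\lambda\mapsto(\lambda^{l_0},\dots,\lambda^{l_n})$, and define
\[
C(\mathsf{WP}^n_{H,\theta}(l)):=C(\mathsf S^{2n+1}_{H,\theta})^{U(1)}.
\]
Let $L_k$ be the spectral subspace of degree $k\in\Z$, viewed as a left module over this algebra.

\begin{thm}\label{weighted}
For all $\theta$ and $l$, the weighted circle action on $C(\mathsf S^{2n+1}_{H,\theta})$ is free. We have $K^1(\mathsf{WP}^n_{H,\theta}(l))=0$, and there is an isomorphism
\[
K^0(\mathsf{WP}^n_{H,\theta}(l))\cong\Z[t,t^{-1}]\Big/\Big(\prod_{i=0}^n(1-t^{l_i})\Big),\qquad[L_k]\longmapsto t^k.
\]
Consequently, $[L_0],\dots,[L_{|l|-1}]$ is a basis of this group, and there is a unique ring structure on it with $[L_j][L_k]=[L_{j+k}]$ for all $j,k\in\Z$. The space $\mathsf{WP}^n_{H,\theta}(l)$ has the K-theory type of $\C P^{|l|-1}$.
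\end{thm}

\begin{proof}
Put $A:=C(\mathsf S^{2n+1}_{H,\theta})$, and let $I_i$ be the ideal generated by $1-s_is_i^*$. The multipullback description \cite[Theorem~3.3]{HNPSZ} embeds $A$ in $\bigoplus_iA/I_i$, so $\bigcap_iI_i=0$.

Fix $k\in\Z$. For each $i$, the equation $al_i-\sum_{j\ne i}b_jl_j=k$ has an integer solution. We can make it non-negative by repeatedly adding $l_i$ to all $b_j$ and $\sum_{j\neq i}l_j$ to $a$. Then
\[
x_i:=s_i^a\Big(\prod_{j\ne i}s_j^{b_j}\Big)^*\in L_k,\qquad 1-x_ix_i^*=1-s_i^a(s_i^a)^*\in I_i.
\]
Hence $\prod_i(1-x_ix_i^*)=0$. Expanding this product gives $1\in\operatorname{span}L_kL_k^*$, so the action is free.

Therefore $K_*(A^{U(1)})\cong K_*^{U(1)}(A)$, which is given by Proposition~\ref{euler} with $t_i=t^{l_i}$. The invariants of the equivariant module representing $t^k[1]$ form the right module $L_{-k}$. This is dual to the left module $L_k$, so both define the same class. Finally, $\prod_i(1-t^{l_i})$ has degree $|l|$, constant term $1$ and leading coefficient $\pm1$. Thus $1,t,\dots,t^{|l|-1}$ is a basis of the quotient ring, and the last statement follows from Corollary~\ref{class}.
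\end{proof}

For $\theta=0$ and $l=(1,\dots,1)$, this is \cite[Corollary~5.11]{DHMZ}. In every case, the ring is the quotient of $R(U(1))$ by the annihilator of the class of the unit. It is therefore an invariant of the equivariant K-theory type of the sphere.

\end{document}
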